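\documentclass{amsart}
\usepackage{amssymb,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\cc{{\mathbb C}}
\def\pp{{\mathbb P}}
\def\Osh{{\mathcal O}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cH{{\mathcal H}}
\def\cJ{{\mathcal J}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\cZ{{\mathcal Z}}
\def\eps{\varepsilon}
\def\mult{\operatorname{mult}}
\def\Nm{\operatorname{Nm}}

\begin{document}

\title[Seshadri constants of abelian fourfolds]{Seshadri constants of principally polarized abelian fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the principally polarized abelian fourfolds whose Seshadri constant is at most two. It follows that the general fourfold has a larger Seshadri constant than any Jacobian of genus four, and that the Jacobian locus is the only divisor of the moduli space along which the constant is at most two.
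\end{abstract}
\maketitle

\section*{Introduction}
Let $(A,\Theta)$ be a principally polarized abelian variety of dimension $g$ over $\cc$. Its Seshadri constant is
\[
\eps(A):=\inf_{C}\frac{\Theta\cdot C}{\mult_0C},
\]
where $C$ runs over the irreducible curves through the origin. By~\cite{La1} a Jacobian satisfies $\eps(A)\le\sqrt g$, while the very general $A$ satisfies $\eps(A)\ge\frac14(2\,g!)^{1/g}$. Thus the Seshadri constant distinguishes Jacobians from general abelian varieties when $g$ is large. For $g\le 3$ the general $A$ is a Jacobian, and its constant was computed in~\cite{St,BS}.

The Schottky problem first appears for $g=4$. Here non-hyperelliptic Jacobians have $\eps(A)=2$ by the work of Kong and Debarre~\cite{Ko,De2}, so that $2\le\eps(A)\le\sqrt[4]{24}$ for the general fourfold. To our knowledge it has remained open whether the first inequality is strict.

We prove that it is, and we find all the exceptions: $\eps(A)\le2$ if and only if $A$ lies in one of four closed subsets of the moduli space $\cA_4$. These are the closures of the families in Table~\ref{loci}. The exact value of $\eps(A)$ for the general fourfold is not determined here.

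\begin{table}[h]
\begin{center}
\begin{tabular}{c|p{8.6cm}|c}
Locus & Family & Dimension\\
\midrule
$\cJ$ & Jacobians of curves of genus four & $9$\\[2pt]
$\cS$ & fourfolds containing an elliptic curve $B$ with $\Theta\cdot B\le2$ or an abelian surface $B$ with $\Theta^2\cdot B\le4$ & $7$\\[2pt]
$\cB$ & Prym varieties of smooth bielliptic curves of genus five & $\le8$\\[2pt]
$\cH$ & Prym varieties of irreducible curves with two nodes whose normalization is hyperelliptic of genus three & $\le8$
\end{tabular}
\end{center}
\vspace{2mm}
\caption{Fourfolds with Seshadri constant at most two.}\label{loci}
\end{table}

Section 1 collects the facts we need on Prym varieties and on the space $\Gamma_{00}$ of second order theta functions. The link between this space and Seshadri constants comes from~\cite{De2}. Our main external tool is a theorem of Izadi~\cite{Iz}, which provides pencils in $\Gamma_{00}$ whose base loci are unions of two Prym surfaces.

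In Section 2 we study curves with $\Theta\cdot C\le2\mult_0C$ on a Prym surface. We do this through the quadrics containing a canonical curve of genus five, a technique which goes back to Welters~\cite{We} for Jacobians and to~\cite{Iz} for Prym varieties.

In Section 3 we show that, outside $\cJ\cup\cS$, every such curve lies on a Prym surface, and we obtain the classification (Theorem~\ref{main}).

The last section relates the result to the singularities of $\Theta$ and to the Schottky problem.

\section{Basic notions}
\subsection{Seshadri constants and theta functions}
From now on $(A,\Theta)$ has dimension four and $\Theta$ is symmetric. Let $\hat A\to A$ be the blow-up of the origin, with exceptional divisor $E$, and put
\[
D:=2\Theta-4E.
\]
The class $\Theta-tE$ is ample exactly for $0<t<\eps(A)$, see~\cite[\S5.1]{La2}. Hence $\eps(A)>2$ if and only if $D$ is ample. Since ampleness is an open condition, the set
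\[
\cZ:=\{A\in\cA_4 : \eps(A)\le2\}
\]
is Zariski closed. The locus $\cJ$ contains all products of principally polarized abelian varieties of smaller dimension. The family defining $\cS$ is already closed, because a limit of abelian subvarieties of bounded degree is an abelian subvariety.

Let $\Gamma_{00}\subset H^0(A,2\Theta)$ be the space of sections of multiplicity at least four at the origin, so that $\Gamma_{00}=H^0(\hat A,D)$. It has dimension five whenever $(A,\Theta)$ is not a product~\cite{GG}.

\subsection{Prym varieties}
An \emph{admissible cover} is a quotient map $\pi:\tilde X\to X=\tilde X/\iota$, where $X$ is a stable curve of genus five, $\tilde X$ is connected and nodal, the fixed points of the involution $\iota$ are exactly the nodes, and $\iota$ preserves the branches at each node. Let $\tilde Y\to Y$ be the induced cover of the normalizations and $\tilde Y_i\to Y_i$ be its components. If $Y_i$ has genus $g_i$ and contains $b_i$ points over nodes, then the Prym variety $P_i$ of $\tilde Y_i\to Y_i$ has dimension
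\[
d_i=g_i-1+b_i/2,
\]
which is positive by stability. We use the following results of Mumford and Beauville~\cite{Mu,Be}.
\begin{enumerate}
\item[(P1)] The kernel of $\Nm:J\tilde X\to JX$ has two components. The neutral one is an abelian fourfold $A$, the \emph{Prym variety} of $\pi$. The other one contains $\Osh(p-\iota p)$ for each smooth point $p$. The pull-back map $A\to J\tilde Y$ is an isogeny onto $\prod P_i$, and the theta divisor of $J\tilde Y$ induces on $A$ twice a principal polarization $\Theta$.
\item[(P2)] The cover $\pi$ has a universal local deformation by admissible covers. Its base and the total space of the curves $\tilde X$ are smooth, and the Prym varieties form a family over the base. Any deformation of $X$ lifts to a deformation of $\pi$ after a finite base change.
\item[(P3)] The moduli space of admissible covers is contained in a space on which the Prym map to $\cA_4$ is defined and proper. The added points are mapped to Jacobians or to products, hence into $\cJ$.
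\item[(P4)] The line bundles $L$ on $\tilde X$ with $\Nm L\cong\omega_X$ form two translates of $A$, distinguished by the parity of $h^0(L)$. On the even one, $\Theta$ is the locus $h^0(L)>0$. A point $L\in\Theta$ is singular if $L$ has independent sections $s,t$ with $s\otimes\iota^*t=t\otimes\iota^*s$.
\end{enumerate}
In Table~\ref{loci}, a Prym variety of $X$ means the Prym variety of any admissible cover of $X$. By (P2), if $X$ is a limit of the curves defining $\cB$ or $\cH$, then its Prym varieties lie in $\cB$ or $\cH$ respectively.

\begin{lemma}\label{gonal}
If $X$ has a finite morphism of degree two or three to $\pp^1$, then $A\in\cJ$.
\end{lemma}
\begin{proof}
For smooth $X$ this is due to Mumford~\cite{Mu} and Recillas~\cite{Re}. A finite morphism from a nodal curve to $\pp^1$ can be smoothed, so the general case follows from (P2).
\end{proof}

For a node $n$ of $\tilde X$, let $\sigma_n\in J\tilde X$ be obtained from $\Osh_{\tilde Y}$ by gluing with $-1$ at $n$ and with $1$ at the other nodes.

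\begin{lemma}\label{extend}
The map $p\mapsto\Osh(p-\iota p)$ extends to a holomorphic map $f$ on the total space of the universal deformation of $\pi$, and $f(n)=\sigma_n$ for each node $n$.
\end{lemma}
\begin{proof}
The nodes form a submanifold of codimension two of the total space, whose complement is locally simply connected. Near a node the map therefore lifts to the universal cover of the family of tori, and it extends by Hartogs' theorem.

Let $z$ be a coordinate on a branch at $n$ with $\iota^*z=-z$. If $z(p)=a$, then $(z+a)/(z-a)$ generates $\Osh(p-\iota p)$ on this branch. This function takes the value $-1$ at $z=0$ and tends to $1$ elsewhere as $a\to0$. Thus $f(n)=\sigma_n$.
\end{proof}

We also write $f$ for the induced map on $\tilde Y$. The \emph{Prym surface} $\Sigma(\pi)$ is the image of
\[
\varphi:\tilde Y\times\tilde Y\to A,\qquad (p,q)\mapsto f(p)-f(q).
\]

\begin{theorem}[Izadi~\cite{Iz}, see also~\cite{Do}]\label{izadi}
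For a general $A\in\cA_4$ there is a smooth cubic threefold $T\subset\pp\Gamma_{00}$ with the following property. The base locus of the pencil given by a general line of $T$ is $\Sigma(\pi)\cup\Sigma(\pi')$, where $\pi$ and $\pi'$ are \'etale double covers of smooth curves of genus five with Prym variety $A$.
\end{theorem}

\section{Curves on Prym surfaces}
Throughout this section $\pi:\tilde X\to X$ is an admissible cover with Prym variety $A$. We call $X$ \emph{binary} if it consists of two smooth rational curves meeting at six points.

\subsection{Reducible curves}
\begin{lemma}\label{reducible}
If $A\notin\cS$, then $X$ is irreducible or binary.
\end{lemma}
\begin{proof}
The involution acts trivially on the toric part of $J\tilde X$, so that $1-\iota$ induces a homomorphism $J\tilde Y\to A$. Let $B_i$ be the image of $J\tilde Y_i$. We get isogenies
\[
P_i\longrightarrow J\tilde Y_i/\pi^*JY_i\longrightarrow B_i\longrightarrow P_i
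\]
whose composition is multiplication by two.

Assume that $X$ is reducible. Then $\tilde Y_i\to Y_i$ is ramified. Hence the polarization induced on $P_i$ has Euler characteristic $2^{g_i}$, and the first isogeny has degree $2^{2g_i}$~\cite{Mu}. The last isogeny thus has degree at most $2^{2d_i-2g_i}$, and (P1) gives
\[
\chi(\Theta|_{B_i})\le 2^{d_i-g_i}.
\]
If some $d_i$ equals one, then $\Theta\cdot B_i\le2$ and $A\in\cS$. Since $\sum d_i=4$, it follows that $X$ has two components and $d_1=d_2=2$.

The two components meet at an even number $2k$ of points and have arithmetic genus $3-k$. Suppose $k\le2$. After smoothing the nodes of the two components we have $g_1\ge1$, hence $\Theta^2\cdot B_1\le4$. Since $\cS$ is closed, (P2) gives $A\in\cS$. Therefore $k=3$ and $X$ is binary.
\end{proof}

\subsection{The pull-back of $D$}
\begin{lemma}\label{embed}
Assume $A\notin\cJ\cup\cS$. Then $f$ is an immersion on $\tilde Y$. It identifies two distinct points only if they lie over the same node, and at two such points the tangent directions are different.
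\end{lemma}
\begin{proof}
By Lemma~\ref{reducible} the curve $X$ is irreducible or binary. In both cases the $\sigma_n$ are pairwise distinct. Each $\tilde Y_i$ has positive genus, so if $p\in\tilde Y_i$ is not fixed by $\iota$, then the pull-back of $f(p)$ to $\tilde Y_i$ is not trivial. For the statement on identifications it thus remains to exclude $f(p)=f(q)$, where $p\ne q$ are non-fixed points of the same component. This equality means that the disjoint divisors $p+\iota q$ and $q+\iota p$ are linearly equivalent on $\tilde X$. Recall also that the differential of $f$ is given by the anti-invariant holomorphic forms on $\tilde Y$.

Let $X$ be binary. Then $\tilde Y_i$ has genus two and $\iota$ is its hyperelliptic involution. The divisor $p+\iota q$ does not move when $p\ne q$, so $f(p)\neq f(q)$. All forms are anti-invariant, so $f$ is an immersion. The tangent directions of the two components lie in complementary subspaces.

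Let $X$ be irreducible with $\delta$ nodes. By Lemma~\ref{gonal} it has no morphism of degree two to $\pp^1$. If $f(p)=f(q)$, there is a morphism $u:\tilde X\to\pp^1$ with divisor $p+\iota q-q-\iota p$. Then $u\cdot\iota^*u$ is constant and $u+\iota^*u$ descends to a morphism of degree two on $X$, a contradiction.

Let $y_j,y_j'\in Y$ be the points over the $j$-th node. The cover $\tilde Y\to Y$ is defined by a non-trivial line bundle $\eta$ with $\eta^2\cong\Osh(\sum_j(y_j+y_j'))$, and the anti-invariant forms are $H^0(Y,\omega_Y\otimes\eta)$. If one of the two remaining statements fails, then a divisor $G$, which is either a point or $y_j+y_j'$, imposes dependent conditions on this space. By Riemann--Roch $\eta^{-1}(G)$ has a section, so that $\delta\le2$. There are three cases:
\begin{enumerate}
\item $\delta=0$ and $\eta\cong\Osh(x-y)$, so that $2x\sim2y$ with $x\ne y$;
\item $\delta=1$ and $\eta\cong\Osh(x)$, so that $2x\sim y_1+y_1'$;
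\item $\delta=2$ and $\eta\cong\Osh(y_j+y_j')$, so that $y_1+y_1'\sim y_2+y_2'$.
\end{enumerate}
Each case gives a morphism $Y\to\pp^1$ of degree two which descends to $X$, again a contradiction.
\end{proof}

Let $\Delta,\Delta'\subset\tilde Y\times\tilde Y$ be the diagonal and the graph of $\iota$. Let $S\to\tilde Y\times\tilde Y$ be the blow-up of the ordered pairs of distinct points lying over the same node, and let $e$ be the sum of the exceptional curves. These pairs do not lie on $\Delta\cup\Delta'$. Finally let $W$ be the pull-back to $S$ of the class of $\omega_X\boxtimes\omega_X$.

\begin{lemma}\label{class}
Assume $A\notin\cJ\cup\cS$. Then $\varphi$ lifts to a morphism $\hat\varphi:S\to\hat A$ and
\[
\hat\varphi^*(2\Theta)\equiv W+2\Delta-2\Delta',\qquad
\hat\varphi^*D\equiv W-2\Delta-2\Delta'-4e.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{embed} the scheme $\varphi^{-1}(0)$ is the reduced union of $\Delta$ and the blown-up points. Thus $\hat\varphi$ exists and $\hat\varphi^*E=\Delta+e$.

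For a smooth curve $C$ and integers $a_i$ with sum zero, the pull-back of the theta divisor by the map $C^k\to JC$, $(x_i)\mapsto\sum a_ix_i$, is numerically
\[
\frac12\sum_i a_i^2K_i-\sum_{i<j}a_ia_j\Delta_{ij}.
\]
Here $K_i$ is the canonical class of the $i$-th factor and the $\Delta_{ij}$ are the diagonals. We apply this to $p-\iota p-q+\iota q$, on each factor of $J\tilde Y$. The canonical divisor of $\tilde Y$ plus the fixed divisor of $\iota$ is the pull-back of $\omega_X$. Hence (P1) gives the first formula, and the second one follows.
\end{proof}

\subsection{Secant lines}
\begin{lemma}\label{ruled}
Let $X$ be irreducible and assume $A\notin\cJ$. Then $\omega_X$ embeds $X$ in $\pp^4$ as a complete intersection of three quadrics. If two independent quadrics contain an irreducible surface $R\supset X$ which is covered by lines, then $A\in\cB\cup\cH$.
\end{lemma}
\begin{proof}
By Lemma~\ref{gonal} the curve $X$ is not hyperelliptic, so $\omega_X$ is very ample~\cite{Ca}. A general hyperplane section consists of eight points of $\pp^3$ in linearly general position. They impose at least seven conditions on quadrics and eight in higher degree. Comparing with $h^0(\omega_X^k)=8k-4$ for $k\ge2$, we see that $X$ is arithmetically Cohen--Macaulay, hence arithmetically Gorenstein, with $h$-vector $(1,3,3,1)$.

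By~\cite{BE} the ideal of $X$ is generated either by three quadrics or by the Pfaffians of a skew-symmetric matrix
\[
\begin{pmatrix}Q&L\\-L^t&0\end{pmatrix},
\]
where $Q$ is a $3\times3$ block of quadrics and $L$ is a $3\times2$ block of linear forms. These matrices form a vector space, whose general element defines a smooth trigonal curve. In the second case $X$ would thus be a limit of trigonal curves, giving $A\in\cJ$. This proves the first statement.

The surface $R$ is non-degenerate, so it has degree three or four. A non-degenerate cubic surface in $\pp^4$ lies on three independent quadrics, which is impossible since the quadrics through $X$ cut out $X$. Hence $R$ is the complete intersection of the two given quadrics, and $X=R\cap Q_0$ for a third quadric $Q_0$.

By~\cite{Na} an irreducible non-degenerate quartic surface in $\pp^4$ is a cone, a normal del Pezzo surface, or the projection from an outside point of a smooth quartic scroll or of the Veronese surface in $\pp^5$. Del Pezzo surfaces and projected Veronese surfaces contain only finitely many lines, so two cases are left.

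Suppose that $R$ is a cone with vertex $v$. Then the quadrics containing $R$ are singular at $v$. The intersection of two general quadrics singular at $v$ with a general quadric is a smooth double cover of an elliptic curve. Thus $X$ is a limit of smooth bielliptic curves and $A\in\cB$.

Suppose that $R$ is the projection of a smooth quartic scroll $\tilde R$. For a general quadric $Q$, the curve $R\cap Q$ is a deformation of $X$, so it is nodal of arithmetic genus five. Its preimage in $\tilde R$ is smooth and irreducible by Bertini's theorem, and maps birationally onto it. This preimage has genus three by adjunction, and it is hyperelliptic because it meets each ruling twice. Hence $R\cap Q$ is one of the curves defining $\cH$, and $A\in\cH$.
\end{proof}

\begin{proposition}\label{surface}
If $A\notin\cJ\cup\cS\cup\cB\cup\cH$, then $D$ is ample on the strict transform $\hat\varphi(S)$ of $\Sigma(\pi)$.
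\end{proposition}
\begin{proof}
Put $D_S:=\hat\varphi^*D$. The restriction of $D$ to $E$ is ample. By the Nakai--Moishezon criterion it is therefore enough to show that $D_S^2>0$ on each component of $S$, and that $D_S\cdot\Gamma>0$ for each irreducible curve $\Gamma\not\subset\Delta\cup e$.

Assume first that $X$ is irreducible, with $\delta\le5$ nodes. Then $\tilde Y$ has genus $9-\delta$ and
\[
W^2=512,\quad W\cdot\Delta=W\cdot\Delta'=32,\quad \Delta^2=\Delta'^2=2\delta-16,\quad \Delta\cdot\Delta'=2\delta,\quad e^2=-2\delta.
\]
Lemma~\ref{class} gives $D_S^2=128$ and $D_S\cdot\Delta'=64-8\delta>0$.

Let $Q$ be a quadratic form vanishing on $X\subset\pp^4$. Its polar form defines a section of $\omega_X\boxtimes\omega_X$. In an affine chart write $x(p)\in\cc^5$ for the image of $p\in\tilde Y$. Then
\[
Q(x(p),x(q))=-\tfrac12\,Q\bigl(x(p)-x(q)\bigr).
\]
The vector $x(p)-x(q)$ vanishes along $\Delta+\Delta'$. It vanishes to order at least two at each blown-up point, because $x$ is invariant under $\iota$. Hence $Q$ defines a section of $\Osh_S(W-2\Delta-2\Delta'-4e)$, which is numerically equivalent to $D_S$.

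Suppose that $D_S\cdot\Gamma\le0$, so that $\Gamma\ne\Delta'$. The restriction of this line bundle to $\Gamma$ has at most one independent section. Thus there are two independent quadrics through $X$ with $Q(x(p),x(q))=0$ along $\Gamma$. For a general $(p,q)\in\Gamma$ the images of $p$ and $q$ in $X$ are distinct, and the line joining them lies on both quadrics. These lines sweep out an irreducible surface containing $X$. By Lemma~\ref{ruled} we get $A\in\cB\cup\cH$, a contradiction.

Assume now that $X$ is binary. On $\tilde Y_i\times\tilde Y_i$ the class $D_S$ is the pull-back of the class $(2,2)$ on $\pp^1\times\pp^1$, so it is ample. The nodes of $X$ determine six points of $Y_1\times Y_2$, no two on the same ruling. Let $Z$ be the blow-up of these points. Each of the other two components of $S$ is a finite cover of $Z$, and on it $D_S$ is the pull-back of $-2K_Z$. We have $K_Z^2=2$.

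Let $C\subset Z$ be an irreducible curve with $-K_Z\cdot C\le0$. Since $h^0(-K_Z)\ge3$, it is a fixed component of a pencil of anticanonical curves. Its image in $Y_1\times Y_2$ is thus a smooth curve of bidegree $(a,b)\ne(2,2)$ with $a,b\le2$, passing through at least $2a+2b$ of the six points. There are two possibilities.

If $\{a,b\}=\{1,2\}$, then $C$ is the graph of a morphism of degree two between the components of $X$ which matches all the nodes. So $X$ has a finite morphism of degree three to $\pp^1$ and $A\in\cJ$.

If $a=b=1$, then $C$ is the graph of an isomorphism which matches four nodes. Normalizing the other two nodes gives a curve of genus three with a finite morphism of degree two to $\pp^1$. This is a limit of smooth hyperelliptic curves, so $A\in\cH$.

Both possibilities contradict the hypothesis.
\end{proof}

\section{Fourfolds with Seshadri constant at most two}
We now specialize the pencils of Theorem~\ref{izadi} to any fourfold outside $\cJ\cup\cS$. This reduces the ampleness of $D$ to Proposition~\ref{surface}.

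\subsection{Pencils of theta functions}
\begin{lemma}\label{fixed}
If $A\notin\cJ\cup\cS$, then no pencil in $|2\Theta|$ has a fixed component.
\end{lemma}
\begin{proof}
Suppose that $2\Theta\sim G+M$, with $G\ne0$ effective and $h^0(M)\ge2$. We use the correspondence between numerical classes and symmetric endomorphisms of $A$, for which we refer to~\cite[\S\S5.2, 5.3, 12.1]{BL}. Write the endomorphisms of $G$ and $M$ as $1+h$ and $1-h$. Both classes are nef, so the eigenvalues of $h$ are algebraic integers all of whose conjugates lie in $[-1,1]$. They are therefore $0$ or $\pm1$, and $h^2$ is a symmetric idempotent. Since $(A,\Theta)$ is not a product, either $h=0$ or $h^2=1$. In the first case $M\equiv\Theta$ and $h^0(M)=1$.

In the second case $B_\pm:=\operatorname{im}(1\pm h)$ are non-zero complementary abelian subvarieties of exponent at most two. Since $A\notin\cS$, both are surfaces on which $\Theta$ has type $(2,2)$. Hence $B_+\cap B_-$ has order $16$. The divisor $M$ is the pull-back of an ample divisor $M'$ on $A/B_+$, and $M\equiv2\Theta$ on $B_-$. Thus
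\[
h^0(M)=\chi(M')=\chi(2\Theta|_{B_-})/16=1.
\]
In both cases we have a contradiction.
\end{proof}

\begin{proposition}\label{pencil}
Assume $A\notin\cJ\cup\cS$. Then every hyperplane $H\subset\pp\Gamma_{00}$ contains a pencil whose base locus in $A$ lies in $\Sigma(\pi)\cup\Sigma(\pi')$, for two admissible covers $\pi,\pi'$ with Prym variety $A$.
\end{proposition}
\begin{proof}
Near a period matrix of $A$, the spaces $\Gamma_{00}$ form a vector bundle of rank five on the Siegel space. Choose a sequence $A_k\to A$ of fourfolds satisfying Theorem~\ref{izadi}, with cubic threefolds $T_k$.

The variety of pairs formed by a line of $T_k$ and a hyperplane containing it is irreducible. It surjects onto the dual projective space, since every cubic surface contains a line. So we can choose hyperplanes $H_k\to H$ and pencils $\ell_k\subset H_k$ whose base loci have the form $\Sigma(\pi_k)\cup\Sigma(\pi_k')$.

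After passing to a subsequence, the $\ell_k$ converge to a pencil $\ell\subset H$. By (P3) we may also assume that $\pi_k$ and $\pi_k'$ converge to admissible covers $\pi$ and $\pi'$. Since the symplectic group acts properly on the Siegel space, we may assume that the identifications of their Prym varieties with $A_k$ converge as well.

Let $a$ be a base point of $\ell$. By Lemma~\ref{fixed} the base locus has codimension two. Thus $a$ is an isolated common zero of two generators of $\ell$ on a suitable germ of smooth surface through $a$. Such a zero persists under small perturbations of the two equations. Hence $a$ is a limit of points of $\Sigma(\pi_k)\cup\Sigma(\pi'_k)$, and Lemma~\ref{extend} gives $a\in\Sigma(\pi)\cup\Sigma(\pi')$.
\end{proof}

\subsection{The classification}
\begin{theorem}\label{main}
A principally polarized abelian fourfold satisfies $\eps(A)\le2$ if and only if it belongs to $\cJ\cup\cS\cup\cB\cup\cH$.
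\end{theorem}
\begin{proof}
Assume that $A$ is in none of the four loci. We first show that $D\cdot C>0$ for every irreducible curve $C\subset\hat A$. This is clear if $C\subset E$. Otherwise suppose that $D\cdot C\le0$. Then $h^0(C,D|_C)\le1$, so all the divisors in some hyperplane of $\pp\Gamma_{00}$ contain $C$. By Proposition~\ref{pencil} the curve $C$ lies on the strict transform of a Prym surface. This contradicts Proposition~\ref{surface}.

Now fix any pencil as in Proposition~\ref{pencil} and view it in $|D|$. Its base locus lies in the union of $E$ and the strict transforms of two Prym surfaces, and $D$ is ample on each of these. We prove by induction on $d$ that $D^d\cdot V>0$ for every irreducible subvariety $V\subset\hat A$ of dimension $d\ge2$. If $V$ lies in the base locus we are done. Otherwise some member $G$ of the pencil does not contain $V$. It meets $V$ because $D$ is positive on curves, so
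\[
D^d\cdot V=D^{d-1}\cdot(G|_V)>0.
\]
By the Nakai--Moishezon criterion $D$ is ample, that is $\eps(A)>2$.

For the converse it is enough to consider the families in Table~\ref{loci}, since $\cZ$ is closed. Jacobians satisfy $\eps(A)\le2$ by~\cite{La1}. An abelian subvariety $B$ of dimension $d$ gives $\eps(A)^d\le\Theta^d\cdot B$, so that $\cS\subset\cZ$.

Finally let $X$ be one of the curves defining $\cB$ or $\cH$, and assume $A\notin\cJ\cup\cS$. In both cases $Y$ has an involution with eight fixed points. Let $\Gamma\subset S$ be the strict transform of the pull-back of its graph to $\tilde Y\times\tilde Y$. Then
\[
W\cdot\Gamma=64,\qquad \Delta\cdot\Gamma=\Delta'\cdot\Gamma=16,\qquad e\cdot\Gamma\ge0.
\]
By Lemma~\ref{class} the effective cycle $\hat\varphi_*\Gamma$ has degree $32$ with respect to $\Theta$, so it is not zero, and $D\cdot\hat\varphi_*\Gamma\le0$. Hence $D$ is not ample.
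\end{proof}

\section{Applications}
Let $\cT\subset\cA_4$ be the closed subset where $\Theta$ has two singular points whose difference has order two. The singularities of the theta divisors in $\cB$ and $\cH$ were studied in~\cite{Mu,Be}. We include a proof of the statement we need.

\begin{proposition}\label{sing}
We have $\cH\subset\cT$ and $\cB\subset\cT\cup\cS$.
\end{proposition}
\begin{proof}
Since $\cT$ and $\cS$ are closed, it is enough to treat the curves in Table~\ref{loci}.

Let $X$ have two nodes $n_1,n_2$. Let $L_0$ be the pull-back to $\tilde Y$ of the hyperelliptic bundle of $Y$, twisted by the fixed divisor of $\iota$. Its norm is the pull-back of $\omega_X$. The norm acts by squaring on the toric part of $J\tilde X$, so $L_0$ descends to four line bundles on $\tilde X$ with norm $\omega_X$. They differ by products of $\sigma_{n_1}$ and $\sigma_{n_2}$.

By (P1) and Lemma~\ref{extend}, each $\sigma_{n_j}$ changes the parity. So two of the four bundles are even, and they differ by $\sigma_{n_1}\otimes\sigma_{n_2}$. The hyperelliptic pencil gives two sections of $L_0$ with invariant ratio which vanish over the nodes. These descend to both bundles, which are thus singular points of $\Theta$ by (P4). Hence $A\in\cT$.

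Let $X$ be smooth, let $u:X\to B$ be a double cover of an elliptic curve, and let $\eta$ define $\pi$. We have $\omega_X=u^*\lambda$ with $\deg\lambda=4$. Let $m_1,\dots,m_4$ be the square roots of $\lambda$, and put $L_i:=\pi^*u^*m_i$. These bundles have norm $\omega_X$ and
\[
h^0(L_i)=2+h^0(u^*m_i\otimes\eta).
\]
By (P4) the even ones are singular points of $\Theta$. The $L_i$ are the translates of $L_1$ under the group $B[2]$, so the number of indices $i$ with $L_i$ even is $0$, $2$ or $4$. If $\eta$ is a pull-back from $B$, then all the $L_i$ are even and they take two distinct values. Otherwise they are pairwise distinct. Thus $A\in\cT$ unless all the $L_i$ are odd.

Assume that all the $L_i$ are odd. The bundle $V:=u_*\eta$ has rank two and degree $-4$, and $V\otimes m_i$ has a section for four values of $i$. Hence $V$ is unstable, so $V=V_1\oplus V_2$ with $\deg V_1\ge-1$. There is a non-zero map $u^*V_1\to\eta$, so that $\deg V_1\le0$. Since $h^0(V\otimes m_i)=\deg V_1+2$ is odd, we get $\deg V_1=-1$ and $\eta\cong u^*V_1(x+y)$ for two points $x,y$.

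The divisor $2x+2y$ is the pull-back of a member of $|V_1^{-2}|$, while $x+y$ is not a fiber of $u$. Therefore $x$ and $y$ are distinct ramification points. It follows that $\tilde X$ is the normalization of $X\times_BX_1$, where $X_1\to B$ is a double cover branched at $u(x)$ and $u(y)$. The Prym variety of $X_1\to B$ is an elliptic curve of degree two in $JX_1$. Its image in $J\tilde X$ lies in $A$ and has degree at most four with respect to $2\Theta$. Thus $A\in\cS$.
\end{proof}

\begin{corollary}
If $\Theta$ has at most one singular point and $A\notin\cJ\cup\cS$, then $\eps(A)>2$. In particular $\eps(A)>2$ for every simple fourfold with smooth theta divisor.
\end{corollary}
\begin{proof}
The first statement follows from Theorem~\ref{main} and Proposition~\ref{sing}. For the second one, recall that the theta divisor is singular at every point of $\cJ$.
\end{proof}

\begin{corollary}
The general principally polarized abelian fourfold has $\eps(A)>2$. Moreover $\cJ$ is an irreducible component of $\{A\in\cA_4:\eps(A)\le2\}$, and it is the only one of codimension one.
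\end{corollary}
\begin{proof}
The locus where $\Theta$ is singular has two irreducible components, both of dimension nine~\cite{Be,De1}. One is $\cJ$, and on the general member of the other one $\Theta$ has a single singular point.

For a general Jacobian the singular points are the two trigonal pencils of a curve $C$ of bidegree $(3,3)$ in $\pp^1\times\pp^1$. Their difference does not have order two, since $H^0(C,\Osh_C(2,-2))=0$. Thus $\cT$ contains neither component and $\dim\cT\le8$. Since $\dim\cS=7$, we conclude by Theorem~\ref{main} and Proposition~\ref{sing}.
\end{proof}

\end{document}
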